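\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{que}[teor]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[teor]{Definition}

\newcommand{\Ni}{\operatorname{Ni}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Hurwitz spaces and the lifting invariant for every cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 14D05, 20F36, 57M12}
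\keywords{Monodromy, Hurwitz spaces, lifting invariant.}

\begin{abstract}
We determine the components of the Hurwitz spaces of coverings of $\PP^1$ with monodromy $A_n$ or $S_n$, for any mixture of cycle types and in every genus, when $n$ is large with respect to the number of sheets moved by each local monodromy. The inner and the absolute spaces are nonempty whenever the Riemann--Hurwitz formula allows it. They have two components, separated by the spin lifting invariant, if the genus is positive and all the ramification indices are odd. In every other case they are irreducible. In large degree this extends to all cycle types the theorems of Clebsch on transpositions and of Fried on $3$-cycles.
\end{abstract}

\maketitle

\section{Introduction}
One of the oldest questions on algebraic curves is whether the coverings of $\PP^1$ with given ramification form a single family. Clebsch \cite{Cl} and Hurwitz \cite{Hu} proved that they do when the local monodromies are transpositions. For $3$-cycles there is a further invariant, defined by lifting to the double cover of $A_n$ and studied by Serre in \cite{Se}. Fried proved in \cite{Fr} that it is the only one: there is one component in genus zero and there are two in positive genus. Liu and Osserman \cite{LO} proved irreducibility in genus zero when each local monodromy is a single cycle. Irreducibility is also known when at most two branch points are not simple, or when at least $3(n-1)$ are simple, for monodromy $S_n$ (see \cite{Wa} and \cite{Ku1}).

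For general conjugacy classes the available results are asymptotic in the genus. The theorem of Conway--Parker and Fried--V\"olklein, in the forms given in \cite{FV}, \cite{KK} and \cite{Wo}, classifies the components for a fixed group when every class is repeated sufficiently often. Bogomolov and Kulikov \cite{BK} computed the resulting number of components for $A_n$ and $S_n$, and Kulikov \cite{Ku2} gave a bound, exponential in $n$, for odd classes with two fixed points. The genus must be large with respect to the degree in all these statements. The remaining genera were settled for $A_5$ in \cite{JMS}, and for double transpositions in $A_6$ by Moschetti and Pirola \cite{MP}. The latter ask in \cite[Section 7]{MP} for a classification that covers the low genera, all the classes of $A_n$, and mixed monodromy types.

Here we give this classification, for $A_n$ and $S_n$, for any finite list of cycle types and all large $n$. Theorem \ref{teor:abs} states that the absolute Hurwitz space has two components if all the local monodromies have odd order and the genus is positive, and one component otherwise. Theorem \ref{teor:in} gives the same answer for the inner space. The bound on $n$ depends only on the largest number of sheets moved by a local monodromy. There is no condition on the genus or on the multiplicities of the classes, and no local monodromy has to be a transposition or a cycle. Some bound on $n$ is necessary, as the examples in \cite{MP} and \cite{Wa} show; our proof does not make it explicit.

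The outline is that of the Conway--Parker theorem: split off blocks with product one, and show that tuples with the same invariants become equivalent when enough blocks are added. In that theorem the blocks are found among repeated entries. In low genus there need not be any repetition, and the difficulty is that the different cycles of an entry cannot be moved separately. We bring them under control one at a time, by an induction on sunflowers. The blocks that we add increase the degree and keep the genus. They allow us to separate the cycles, and so to reduce to the theorems of Clebsch, Fried and Liu--Osserman. The two halves are joined by Hilbert's basis theorem, applied to a variant of the ring of components of \cite{EVW}. The idea of imitating a transposition by a block of elements of another class comes from \cite{Ku2}, and Lemma \ref{lemma:short}(1) is an analogue for several points of the shortening of disappearing sequences in \cite{Fr}.

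\textbf{The plan of the paper.} Section \ref{sec:prel} fixes the notation and states the theorems. In Section \ref{sec:abs} we deduce Theorem \ref{teor:abs} from two propositions. The first, which reduces the number of branch points, is proved in Section \ref{sec:red}. The second, which treats stabilized coverings, is proved in Section \ref{sec:stab}. Section \ref{sec:in} deals with the inner spaces, and Section \ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prel}
We work over the complex numbers. All permutations act on the right on a fixed infinite set of points and have finite support, and $g^w=w^{-1}gw$. A cycle always has length at least two. The \textbf{cycle type} of $g$ is the list of the lengths $c$ of its cycles, and $v(g)=\sum(c-1)$.

Let $A=(g_1,\dots,g_r)$ be a tuple of nontrivial permutations. We write $\pi(A)=g_1\cdots g_r$ for its product, $\gen A$ for the group it generates, and $\supp A$ for the union of the supports. Its \textbf{degree} is $|\supp A|$. We say that $A$ fixes a set if this set is disjoint from $\supp A$. The orbits of $\gen A$ are the components of the graph $\Gamma(A)$ with edges $\{p,pg_i\}$. We call $A$ \textbf{closed} if $\pi(A)=1$, \textbf{transitive} if $\gen A$ is transitive on $\supp A$, and \textbf{full} if $\gen A$ contains $\Alt(\supp A)$. A transitive closed tuple of degree $n$ describes a connected covering of $\PP^1$, whose \textbf{genus} $\gamma$ satisfies
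\begin{equation}\label{eq:RH}
v(g_1)+\dots+v(g_r)=2n-2+2\gamma .
\end{equation}

\begin{defn}
A \textbf{Hurwitz move} replaces two consecutive entries $(g,h)$ by $(h,g^h)$. We write $A\sim A'$ for the equivalence relation generated by these moves, and $A\simeq A'$ if $A^w\sim A'$ for some permutation $w$. We say that $A$ \textbf{contains} $B$ if $A\sim(B,A')$ for some $A'$.
\end{defn}

Containment is a transitive relation. Sometimes the entries carry distinct \textbf{labels}; in a Hurwitz move $h$ keeps its label and $g^h$ receives that of $g$. The following facts are standard, and the equivalences in (1)--(3) respect labels.

\begin{lemma}\label{lemma:moves}
\begin{enumerate}
\item $(A,B)\sim(B,A^{\pi(B)})\sim(B^{\pi(A)^{-1}},A)$. Hence a tuple contains each of its subsequences. Hurwitz moves on $(\pi(A_1),\dots,\pi(A_m))$ lift to $(A_1,\dots,A_m)$, each block being conjugated by an element of the group generated by the $\pi(A_i)$.
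\item $A\sim A^w$ if $w=\pi(A)$, or if $w$ is an entry commuting with $\pi(A)$.
\item If $\pi(B)$ commutes with $\gen A$, then $(A,B)\sim(A,B^w)$ for all $w\in\gen A$.
\item If $u,u'$ are $c$-cycles with exactly one common point, then $2c-1$ Hurwitz moves take $(u,u')$ to itself and exchange the labels.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the definition. If $A=(g,A')$, then $A\sim(A',g^{\pi(A)})$, and repeating this gives $A\sim A^{\pi(A)}$. If $A\sim(w,A')$ and $w$ commutes with $\pi(A)$, then $A\sim(A',w)\sim(w,A')^w$. In (3), the block $B$ can cross an entry of $A$ either with nothing changed or being conjugated by that entry. In (4), take $u=(0,\dots,c-1)$ and $u'=(c,\dots,2c-2,0)$; the move acts by adding $c$ modulo $2c-1$.
\end{proof}

\begin{lemma}\label{lemma:full}
\begin{enumerate}
\item If $\supp g\cap\supp h=\{p\}$, then $g^{-1}g^h$ is a $3$-cycle on $\{p,pg,ph\}$.
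\item Let $A$ be transitive, and let $\gen A$ contain $\Alt(\Delta)$ with $|\Delta|\geq3$. If $\Delta g$ meets $\Delta$ for every entry $g$, then $A$ is full.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a direct computation. In (2), enlarge $\Delta$ to a maximal set with $\Alt(\Delta)\subset\gen A$. Since $\Alt(\Delta)$ and $\Alt(\Delta g)$ generate $\Alt(\Delta\cup\Delta g)$, this set is invariant.
\end{proof}

A permutation $g$ of odd order has a unique lift $\tilde g$ of odd order to the double cover of the alternating group. The \textbf{lifting invariant} of a closed tuple is $\eps(A)=\tilde g_1\cdots\tilde g_r\in\{\pm1\}$ if all the entries have odd order. Otherwise we put $\eps(A)=0$. It is constant on $\simeq$-classes, and $\eps(A,B)=\eps(A)\eps(B)$ for closed $A$ and $B$. We use the following known results.

\begin{teor}\label{teor:known}
Consider transitive closed tuples of degree $n$ and length $r$.
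\begin{enumerate}
\item \textup{(\cite{Cl}, \cite{Hu})} Those made of transpositions form at most one $\simeq$-class.
\item \textup{(\cite[Theorems 1.2 and 1.3]{Fr})} Let $n\geq5$. Those made of $3$-cycles form one $\simeq$-class if $r=n-1$, and two classes, distinguished by $\eps$, if $r\geq n$.
\item \textup{(\cite[Theorem 1.2]{LO})} Those of genus zero whose $i$-th entry is a cycle of a given length $c_i$, for every $i$, are all related by pure braids and simultaneous conjugation.
\item \textup{(\cite{Se})} If the genus is zero and all the entries have odd order, then $\eps=(-1)^{\sum(c^2-1)/8}$, where $c$ runs over the lengths of all the cycles of all the entries.
\end{enumerate}
\end{teor}

Let $\bC=(C_1,\dots,C_r)$ be a list of nontrivial cycle types. Put $G=A_n$ if they are all types of even permutations, and $G=S_n$ otherwise. The \textbf{Nielsen class} $\Ni(G,\bC)$ is the set of closed tuples that generate $G$ and have the types $\bC$ in some order. The \textbf{absolute Hurwitz space} $\HH(G,\bC)^{abs}$ parametrizes the corresponding coverings of degree $n$, with unordered branch points. The \textbf{inner space} $\HH(G,\bC)^{in}$ parametrizes the corresponding $G$-Galois coverings. Both are smooth. Their components correspond respectively to the $\simeq$-classes and to the $\sim$-classes in $\Ni(G,\bC)$; see \cite{FV} and \cite{Fr}.

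\begin{teor}\label{teor:abs}
For every $s\geq2$ there is $n_0(s)$ with the following property. Let $n\geq n_0(s)$, and let $\bC$ be a list of nontrivial cycle types, each moving at most $s$ points, such that $\sum v(C_i)=2n-2+2\gamma$ for an integer $\gamma\geq0$.
\begin{itemize}
\item If $\gamma\geq1$ and all the $C_i$ have odd order, then $\HH(G,\bC)^{abs}$ has exactly two connected components, given by $\eps=1$ and $\eps=-1$.
\item In every other case $\HH(G,\bC)^{abs}$ is nonempty and connected.
\end{itemize}
\end{teor}

\begin{teor}\label{teor:in}
For a possibly larger $n_0(s)$, the same statement holds for $\HH(G,\bC)^{in}$.
\end{teor}

By a theorem of Jordan \cite[Section 3.3]{DM}, a primitive group of large degree with a nontrivial element moving at most $s$ points contains $A_n$. Moreover, coverings in the same component differ by orientation preserving homeomorphisms of source and target. The case $\gamma=0$ therefore gives the following.

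\begin{cor}
Consider the indecomposable rational functions of degree $n$ that have at least $n-s$ simple points in every fibre. If $n$ is large with respect to $s$, any two of them with the same ramification data are topologically equivalent.
\end{cor}

\section{The space $\HH(G,\bC)^{abs}$}\label{sec:abs}
Fix $s\geq2$, and put
$$e=s!,\qquad b=2es,\qquad n_1=bs+1 .$$
A tuple is \textbf{small} if each entry moves at most $s$ points. Let $\XX$ be the set of $\simeq$-classes of small full closed tuples of degree at least $n_1$. We study all degrees and genera together, by means of operators on $\XX$.

\begin{defn}
A \textbf{graft} $(B,Z)$ is a closed tuple $B$ with a set $Z\subset\supp B$ that meets every cycle of every entry. Its \textbf{weight} is $|\supp B\smallsetminus Z|$.

The \textbf{bubble} of a permutation $x\neq1$ is the graft with $B=(x,x^{-1})$ in which $Z$ meets each cycle of $x$ exactly once.

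A graft is \textbf{balanced} if $B=(X,Y)$, where $X$ and $Y$ are small tuples of length $e$ with all $2e$ entries conjugate, each cycle of $x=\pi(X)$ meets $Z$ exactly once, and $\supp B=Z\cup\supp x$. Here $x=1$ is allowed.
\end{defn}

In both cases the weight is $v(x)$. Let $T$ be a full closed tuple of degree at least $|Z|+2$. Rename the points of $B$ so that $\supp B\cap\supp T=Z$, and put $\beta_{B,Z}T=(T,B)$. This tuple is full by Lemma \ref{lemma:full}(2). Since $\gen T$ is $|Z|$-transitive, Lemma \ref{lemma:moves}(3) shows that its $\simeq$-class depends only on the class of $T$ and on the graft. These operators commute, because two grafts can both be attached to $\supp T$. We write $\beta_x$ for the operator of the bubble of $x$. It preserves the genus.

\begin{defn}
A sequence of tuples $B_1,\dots,B_N$ is a \textbf{sunflower} with \textbf{kernel} $Z$ if $\supp B_i=Z\sqcup E_i$, the \textbf{petals} $E_i$ are pairwise disjoint, and each $B_i$ is obtained from $B_1$ by a renaming of points that is the identity on $Z$. The petals may be empty. We identify the sunflower with the concatenation of the $B_i$.
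\end{defn}

The \textbf{datum} of a transitive closed tuple is $(\bm,n,\eps)$, where $\bm$ records the number of entries of each cycle type and $n$ is the degree. A triple $(\bm,n,\eps)$ with $\eps\in\{0,\pm1\}$ is \textbf{admissible} if \eqref{eq:RH} holds with an integer $\gamma\geq0$, if $\eps=0$ exactly when a type of even order occurs, and if the formula of Theorem \ref{teor:known}(4) holds when $\gamma=0$ and $\eps\neq0$. Theorem \ref{teor:abs} says that, in large degree, every admissible triple with small types is the datum of exactly one element of $\XX$. It rests on two propositions, proved in Sections \ref{sec:red} and \ref{sec:stab}.

\begin{prop}\label{prop:red}
\begin{enumerate}
\item For every $N$ there is $r_0$ such that every small transitive closed tuple of degree at least $n_1$ and length at least $r_0$ contains a sunflower, with kernel $Z$, of $N$ copies of a balanced graft $(B,Z)$.
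\item There is $N$, depending only on $s$, with the following property. If $T\in\XX$ contains a sunflower, with kernel $Z$, of $N$ copies of a graft $(B,Z)$ of length at most $2e$, then $T\in\beta_{B,Z}\XX$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:stab}
Let $x\neq1$ be any permutation.
\begin{enumerate}
\item Let $T$ and $T'$ be full closed tuples with the same datum, of degree at least $|\supp x|+2$. Then $\beta_x^kT\simeq\beta_x^kT'$ for large $k$, by an equivalence taking the labels of $T$ to those of $T'$.
\item Let $(\bm,n,\eps)$ be admissible, and suppose that the type $[x]$ of $x$ occurs in $\bm$. For large $k$ there is a full closed tuple with datum $(\bm+2k[x],\,n+kv(x),\,\eps)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{teor:abs}]
\textbf{Part 1: uniqueness.} Let $\mathcal R$ be the polynomial ring over $\mathbb Q$ with one variable for each balanced graft and one for each small bubble, up to renaming of points. There are finitely many variables. The vector space $\MM$ with basis $\XX$ is an $\mathcal R$-module. It is graded by the degree $n$, and each variable raises $n$ by its weight. By Proposition \ref{prop:red}, every long element of $\XX$ is obtained from a shorter one by a balanced graft. So $\MM$ is finitely generated.

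Let $\KK$ be the span of the differences $T-T'$ of classes with the same datum. It is a graded submodule, and it is finitely generated by Hilbert's basis theorem. We claim that every variable of positive weight acts nilpotently on $\KK$. It follows that $\KK$ vanishes in large degree, which is the required uniqueness.

For a bubble the claim follows from Proposition \ref{prop:stab}(1). Let $\beta$ be the operator of a balanced graft $((X,Y),Z)$ with $x=\pi(X)\neq1$, and let $w$ be one of its entries. We have $1\leq v(x)\leq ev(w)$. Take $T\in\XX$, let $N$ be as in Proposition \ref{prop:red}(2), and put $j=2Nv(w)$ and $T_1=\beta^jT$. Form $T_2$ by attaching to $T$ a sunflower of $2Nv(x)$ bubbles of $w$, and then $2N(ev(w)-v(x))$ pairs $(w',w'^{-1})$, with $w'$ a conjugate of $w$ supported in $\supp T$. Both constructions add $2ej$ conjugates of $w$ and $jv(x)$ points. Since $j$ is even, $\eps(T_1)=\eps(T_2)$. Thus $\beta_x^kT_1\simeq\beta_x^kT_2$ for some $k$, by Proposition \ref{prop:stab}(1).

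Replace each of the $k$ new pairs $(x,x^{-1})$ on the left by the corresponding copy of $(X,Y)$, and lift the Hurwitz moves to blocks. We find that $\beta^{k+j}T$ contains a conjugate of $T_2$. By Proposition \ref{prop:red}(2), it lies in $\beta_w\XX$. As $\MM$ is finitely generated, $\beta^h\MM\subset\beta_w\MM$ for some $h$. The Artin--Rees lemma now gives a constant $l_0$ such that
$$\beta^{hl}\KK\subset\KK\cap\beta_w^l\MM\subset\beta_w^{l-l_0}\KK$$
for all $l\geq l_0$. The last module is zero for large $l$, and the claim follows.

\textbf{Part 2: existence.} Suppose that there are admissible triples $(\bm_i,n^{(i)},\eps_i)$ with small types and $n^{(i)}\to\infty$, none of which is the datum of an element of $\XX$. After passing to a subsequence, $\eps_i$ is constant, $\bm_i$ is constant modulo $2$, the genera and all the coordinates of $\bm_i$ are nondecreasing, and the multiplicity of some type $[x]$ is positive and tends to infinity. Proposition \ref{prop:stab}(2), applied to the first triple, gives $T\in\XX$ of the same genus as that triple.

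For large $i$, the list $\bm_i$ is obtained from the list of $T$ by adding two copies of each of certain types $[w_1],\dots,[w_t]$. The degree and the genus increase by nonnegative integers, whose sum is $\sum v(w_l)$ by \eqref{eq:RH}. The pair $(w_l,w_l^{-1})$ can be made into a graft of any weight from $0$ to $v(w_l)$. Attaching these pairs to $T$ with suitable weights realizes the $i$-th triple, a contradiction.
\end{proof}

\section{Reductions, case of many branch points}\label{sec:red}
In this section we prove Proposition \ref{prop:red}. By the Erd\H os--Rado lemma \cite{ER} and the pigeonhole principle, a sufficiently long sequence of tuples of bounded length and degree has a long subsequence which is a sunflower. Discarding a bounded number of members, we can make the petals avoid any given set of bounded size. A cycle of an entry of a sunflower is \textbf{anchored} if it meets the kernel, and \textbf{loose} otherwise. We will increase the number of anchored cycles until no loose one is left. The first lemma provides the start.

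\begin{lemma}\label{lemma:gather}
Let $A$ be any tuple and $p$ a point. By Hurwitz moves one can arrange that every entry whose support meets the orbit of $p$ moves $p$.
\end{lemma}
\begin{proof}
Let $g$ be such an entry which fixes $p$. Take a shortest path $p=p_0,\dots,p_d$ to $\supp g$ in $\Gamma(A)$. Its edges come from the other entries; say $p_{d-1}=p_dh^{\pm1}$. Move $g$, unchanged, to the position just left of $h$ if the sign is $+$, and just right of $h$ otherwise. The entries crossed are conjugated by $g^{\pm1}$, which fixes $p_0,\dots,p_{d-1}$ and preserves $\supp g$. So the path persists, possibly with another endpoint in $\supp g$. Now move $g$ across $h$, leaving $h$ unchanged. The new support of $g$ contains $p_{d-1}$, so $d$ has decreased. Eventually $g$ moves $p$. The other entries have only been conjugated by permutations fixing $p$, so those which moved $p$ still do.
\end{proof}

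\begin{lemma}\label{lemma:star}
\begin{enumerate}
\item Let $(g_1,\dots,g_e)$ be a small sunflower of single entries with kernel $Z$, and let $y=g_1\cdots g_e$. Every cycle of $y$ meets $Z$ at most once. Every petal point of an anchored cycle of some $g_i$ lies on a cycle of $y$ that meets $Z$. The remaining cycles of $y$ are the loose cycles of the $g_i$.
\item A small sunflower of $2e$ single entries contains a tuple $R$ of length $e$ such that $\pi(R)$ is supported in the petals.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be the first return map of $g_i$ on $Z$. It does not depend on $i$, and $\theta^e=1$ because $|Z|\leq s$. Apply the periodic sequence $g_1,\dots,g_e,g_1,\dots$ to $z\in Z$. While the point lies in the $i$-th petal, only $g_i$ moves it. So its successive visits to $Z$ are at $z\theta,z\theta^2,\dots$, just after an application of $g_1,g_2,\dots$ respectively. The first visit at the end of a period is at $z\theta^e=z$. Each petal point met on the way is occupied at the end of some period, and as $z$ varies all the petal points of anchored cycles are met. This proves (1).

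For (2), write the sunflower as $(X,X')$ with both halves of length $e$, and take $R=X^{\pi(X')}$. The products $\pi(X)$ and $\pi(X')$ move the same points of $Z$, and by (1) the second sends these points into the petals.
\end{proof}

\begin{lemma}\label{lemma:short}
For every $k\geq1$ there is $L=L(s,k)$ such that the following holds for every small tuple $A$ and every set $S$ of at most $k$ points.
\begin{enumerate}
\item $A$ contains a tuple $Q$ of length at most $L$ such that $\pi(Q)$ and $\pi(A)$ agree on $S$.
\item If the orbit of each point of $S$ has more than $ks$ points, then $A\sim(F,A')$, where $F$ has length at most $L$ and $A'$ fixes $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $A$ is long, it contains a sunflower of $2e$ entries whose petals avoid $S$. By Lemma \ref{lemma:star}(2), $A\sim(R,A')$ with $\pi(R)$ fixing $S$ pointwise. Replace $A$ by $A'$ and repeat.

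(2) Use Hurwitz moves to minimize the number of entries whose support meets $S$, and move the other entries, unchanged, to the end. This gives $(F,A')$ with $A'$ fixing $S$. Suppose that $F$ is very long. After moves inside $F$, it begins with a long sunflower of single entries, with kernel $Z$. Choose a set $W$ of at most $k^2s$ entries of $(F,A')$ such that each point of $S$ has a $\gen W$-orbit of more than $ks$ points. For a uniformly random $w\in\gen W$, a given point of $S$ lies in $Zw$ with probability less than $1/k$. So $Zw\cap S=\emptyset$ for some $w\in\gen W$.

Choose $2e$ consecutive members of the sunflower that are not in $W$ and whose petals avoid $S\cup\supp W$. By moves among them, produce the block $R$ of Lemma \ref{lemma:star}(2). When $R$ crosses other entries unchanged, they are conjugated by $\pi(R)^{\pm1}$. This affects neither the entries in $W$ nor the property of meeting $S$. When $R$ crosses an entry in $W$, it can instead be conjugated by that entry or its inverse, and $\pi(R)$ stays the same. In this way we turn $R$ into $R^w$, which fixes $S$. This contradicts minimality.
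\end{proof}

A sunflower $B_1,\dots,B_N$ is \textbf{neutral} if, in each $B_i$, the loose cycles of the entries are disjoint from one another and from the anchored cycles, and $\pi(B_i)$ is the product of these loose cycles. The next lemma makes the anchored cycles cancel.

\begin{lemma}\label{lemma:neutral}
For every $M$ there is $N$ with the following property. Let $T$ be a small closed tuple containing a sunflower of $N$ single entries, each with $j$ anchored cycles. Then $T$ contains a neutral sunflower of $M$ blocks of length $2e$, in which every entry has $j$ anchored cycles. If there are no loose cycles, each block, together with the kernel, is a balanced graft.
\end{lemma}
\begin{proof}
Let $Z$ be the kernel, and group the entries into blocks of length $e$. Take $M'$ large with respect to $M$ and $s$, and put $m=M'es$. Write
$$T\sim(X,Y^{(1)},\dots,Y^{(t)},A),$$
where $X=(X_1,\dots,X_m)$ consists of $m$ blocks, each $Y^{(i)}$ consists of $M'$ blocks, and $t$ is large with respect to $m$. Put $\xi=\pi(X)$. Since $T$ is closed, $\pi(A)$ agrees with $\xi^{-1}$ on the petals of $X$. By Lemma \ref{lemma:short}(1), $A$ contains a tuple $Q$ whose product has the same property and whose length is bounded independently of $t$. So $Q$ fixes the petals of one of the $Y^{(i)}$, which we call $Y=(Y_1,\dots,Y_{M'})$. Put $\eta=\pi(Y)\pi(Q)$. By Lemma \ref{lemma:moves}(2), $T$ contains
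$$(X',Y')=(X^{\xi^m},Y^{\eta^{-m}}).$$
The loose cycles of $X$ are cycles of $\xi$, and those of $Y$ are cycles of $\eta$. So these conjugations do not change them.

We compute the other cycles of the products of the blocks, using Lemma \ref{lemma:star}(1). Let $z\in Z$ lie on a cycle of $\pi(X_1)$, of length $d+1$; then $1\leq d\leq es$. The cycle of $\xi$ through $z$ has length $md+1$, and it passes through $d$ petal points of each of $X_1,\dots,X_m$ in turn. Put $z_l=z\xi^l$. For $1\leq i\leq M'$, the cycles through $z$ of $\pi(X_{m+1-i})$ and of $\pi(Y_i)$ are
$$(z,z_{-id},\dots,z_{-(i-1)d-1})\qquad\text{and}\qquad(z,z\eta^{(i-1)d+1},\dots,z\eta^{id}).$$
For $1\leq l\leq m$ the point $z_l$ lies in a petal of $X$, so $z_l\eta=z_{l-1}$. Since $id\leq m$, the conjugations turn the two cycles into
$$(z_m,z_{m-id},\dots,z_{m-(i-1)d-1})\qquad\text{and}\qquad(z_m,z_{m-(i-1)d-1},\dots,z_{m-id}),$$
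which are inverse to each other. Hence the product of $B_i=(X'_{m+1-i},Y'_i)$ is the product of its loose cycles. It commutes with the other blocks of $X'$, so $B_1,B_2,\dots$ can be moved to the front in turn with nothing changed. Thus $T$ contains $(B_1,\dots,B_{M'})$.

The support of $B_i$ is the union of $Z^*=Z\xi^m\cup Z\eta^{-m}$ and of a set $E_i$, made of its loose cycles and of the points $z_l$ with $m-id\leq l<m-(i-1)d$, for all $z$ as above. The $E_i$ are pairwise disjoint. Discard the at most $2s$ blocks for which $E_i$ meets $Z^*$. Among the others, $M$ form a sunflower with kernel $Z^*$, and it has the stated properties.
\end{proof}

The rest of the tuple may still pass through the petals. We now move it away from the anchored cycles.

\begin{lemma}\label{lemma:free}
There is $L'=L'(s)$ with the following property. Let $T$ be a small transitive closed tuple of degree at least $n_1$, containing a neutral sunflower of $N$ blocks of length at most $2e$. Then
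$$T\sim(B_1,\dots,B_M,F,A),$$
where the $B_i$ are $M\geq N-L'$ of these blocks, $F$ has length at most $L'$ and fixes their petals, and $A$ fixes all the points of their anchored cycles.
\end{lemma}
\begin{proof}
Let $Z$ be the kernel, so that $|Z|\leq b$. Let $E_i$ be the petals, and let $E_i^\circ\subset E_i$ consist of the points on anchored cycles. The blocks can be reordered without change, because $\pi(B_i)$ is supported in $E_i$. Write $T\sim(B_1,\dots,B_N,K)$. For each $z\in Z$ choose a tree with $bs+1$ vertices through $z$ in the graph of this tuple. Transfer to $K$ the boundedly many blocks that supply an edge of these trees, or whose petal contains a vertex. From now on $i$ runs over the remaining blocks, and we have:
\begin{itemize}
\item[$(*)$] the $\gen K$-orbit of each $z\in Z$ has more than $bs$ points outside $\bigcup E_i$.
\end{itemize}
Keeping these blocks, choose $K$ subject to $(*)$ so that $\supp K$ has as few points as possible in $\bigcup E_i^\circ$. By Lemma \ref{lemma:short}(2) we may take $K=(F,A)$, with $F$ of bounded length and $A$ fixing $Z$.

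Suppose that $F$ fixes $E_i$. We claim that $A$ fixes $E_i^\circ$. Since $T$ is closed, $\pi(A)$ agrees with $\pi(B_i)^{-1}$ on $E_i$, and both fix $Z$. By neutrality $\pi(A)$ commutes with $\gen{B_i}$. Also $B_i$ crosses $F$ with nothing changed. So Lemma \ref{lemma:moves}(3) allows us to replace $A$ by $A^w$ for any $w\in\gen{B_i}$. If $A$ moves some $p\in E_i^\circ$, choose $w$ with $pw\in Z$. As $w$ preserves $Z\cup E_i^\circ$ and $A$ fixes $Z$, the support of $A^w$ has fewer points in $E_i^\circ$ than that of $A$. The other petals are not affected. The map which is $w$ on $E_i$ and the identity elsewhere sends edges of $\Gamma(F,A)$ to edges of $\Gamma(F,A^w)$, so $(*)$ still holds. This contradicts the choice of $K$ and proves the claim.

Finally, transfer to $F$ the boundedly many blocks whose petals meet $\supp F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
\textbf{Part 1.} Suppose that for some $N$ there is a family of counterexamples of unbounded length. Let $j$ be the largest integer such that members of the family contain arbitrarily long sunflowers of single entries with $j$ anchored cycles each. We have $j\leq s$, and $j\geq1$ by Lemma \ref{lemma:gather}. By Lemma \ref{lemma:neutral}, members of the family contain arbitrarily long neutral sunflowers whose entries have $j$ anchored cycles. Those with at least $N$ blocks have loose cycles, since we are dealing with counterexamples.

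Let $T$ contain such a sunflower, with kernel $Z$, and write $T\sim(B_1,\dots,B_M,F,A)$ as in Lemma \ref{lemma:free}, with $M$ as large as we please. The group
$$H=\gen{\pi(B_1),\dots,\pi(B_M),A}$$
fixes every point of every anchored cycle. An $H$-orbit that contains a loose cycle must meet $\supp F$. Otherwise it would be invariant under all of $\gen T$ and disjoint from $Z\neq\emptyset$, against transitivity. So the loose cycles lie in at most $L's$ orbits of $H$, and one orbit meets the supports of at least $M/(L's)$ of the $\pi(B_i)$.

Take a point $q$ in that orbit, apply Lemma \ref{lemma:gather} to $(\pi(B_1),\dots,\pi(B_M),A)$, and lift the moves to blocks. The blocks are conjugated by elements of $H$, so their anchored cycles do not change. At least $M/(L's)$ of them now have an entry with a further cycle through $q$. Each of these entries has $j+1$ cycles that meet the set $Z\cup\{q\}$, whose size is bounded. Among them there is a long sunflower whose petals avoid this set. Its entries have at least $j+1$ anchored cycles, contradicting the choice of $j$.

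\textbf{Part 2.} If the petals are empty, the blocks are equal, and deleting one does not change the group. Assume that they are not. By Lemma \ref{lemma:free} we may take $T=(T_1,B_0)$ with $T_1=(K,B_1,\dots,B_M)$, where $M\geq n_1$ and $K$ fixes all the petals $E_0,\dots,E_M$. The degree of $T_1$ is at least $n_1$, and we only have to prove that $T_1$ is full.

Put $k=s+1$. Using the identifications between the blocks, let the symmetric group $\Sigma$ on $\{0,\dots,k+1\}$ permute the petals $E_0,\dots,E_{k+1}$ and fix all other points. By conjugation it permutes the entries of $T$. Let $\mathbf p$ be a $k$-tuple of distinct points of $\supp T_1$. It misses some $E_i$ with $1\leq i\leq k+1$; let $\tau\in\Sigma$ exchange $E_0$ and $E_i$. For an entry $g$ of $B_0$ we have $\mathbf pg=\mathbf p\,g^\tau\tau$, and $g^\tau$ is an entry of $B_i$. It follows that the set $\mathbf p\gen{T_1}\Sigma$ is invariant under $\gen T$.

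Fix a $k$-tuple $\mathbf q$ of distinct points of $E_{k+2}\cup\dots\cup E_M$. Since $T$ is full, $\mathbf q\in\mathbf p\gen{T_1}\Sigma$. Since $\Sigma$ fixes $\mathbf q$, we get $\mathbf q\in\mathbf p\gen{T_1}$. So $\gen{T_1}$ is $(s+1)$-transitive. Any entry then has a conjugate in $\gen{T_1}$ whose support meets its own in exactly one point. By Lemma \ref{lemma:full}(1), $\gen{T_1}$ contains a $3$-cycle, and hence all $3$-cycles on $\supp T_1$.
\end{proof}

\section{Classification, case of many bubbles}\label{sec:stab}
In this section we prove Proposition \ref{prop:stab}. The tuples need not be small. All entries are labelled, each label has a fixed cycle type, and all equivalences respect labels.

A tuple is \textbf{pure} if its entries are cycles. A \textbf{$c$-bubble} is the bubble of a $c$-cycle. It is attached at a single point, so by Lemma \ref{lemma:moves}(3) adding it is a well defined operation on classes of transitive closed tuples. A \textbf{cap} for a cycle $u$ is a pure tuple $P$ with $\pi(P)=u$ such that $(P,u^{-1})$ is transitive of genus zero. A \textbf{refinement} of a transitive closed pure tuple $U$ is obtained by replacing each entry $u$ by a cap $P_u$, the sets $\supp P_u\smallsetminus\supp u$ being disjoint from each other and from $\supp U$. It is transitive and closed, and it has the same genus as $U$. If all the cycles involved have odd length, its lifting invariant is
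\begin{equation}\label{eq:spin}
\eps(U)\prod_u\eps(P_u,u^{-1}),
\end{equation}
and the product depends only on the lengths, by Theorem \ref{teor:known}(4).

\begin{lemma}\label{lemma:caps}
\begin{enumerate}
\item If $P$ and $P'$ are caps for $u$ with the same labels, then $P\sim P'^w$ for some $w$ fixing $\supp u$ pointwise.
\item If $U\simeq U'$ and corresponding entries are replaced by caps with the same labels, then the two refinements are equivalent.
\item Fix a cycle $u$, a list of lengths and $c\geq2$. For all large $m$ compatible with the sign of $u$, there is a cap for $u$ made of cycles of the listed lengths and $m$ further $c$-cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put the labels in the same order and apply Theorem \ref{teor:known}(3) to $(P,u^{-1})$ and $(P',u^{-1})$. On closed tuples modulo conjugation, pure braids act through the pure mapping class group of the punctured sphere. The pure braids not involving the last strand already surject onto this group. So $P\sim P'^w$ with $w$ commuting with $u$. On $\supp u$ the element $w$ is a power of $u$, which we remove by Lemma \ref{lemma:moves}(2).

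(2) Lift the Hurwitz moves to the caps and apply (1) to each of them.

(3) It suffices to show that lengths $2\leq c_1\leq\dots\leq c_r\leq d$ with $\sum(c_i-1)=2d-2$ are realized by a transitive closed pure tuple of degree $d$. This is well known, and clear for $r=2$. For $r=3$, take cycles of lengths $c_1,c_2$ that share exactly one string of $c_1+c_2-d$ consecutive points and traverse it in opposite directions. Their product is a $c_3$-cycle. For $r\geq4$ we have $c_1+c_2-1\leq d$. Use induction with this length in place of $c_1,c_2$, and factor the corresponding cycle into two cycles with one common point.
\end{proof}

\begin{lemma}\label{lemma:23}
Let $U$ and $U'$ be transitive closed tuples with the same labels and the same datum.
\begin{enumerate}
\item If all the entries are transpositions, then $U\simeq U'$.
\item If all the entries are transpositions or $3$-cycles, then $U$ and $U'$ become equivalent after adding enough $3$-bubbles.
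\end{enumerate}
\end{lemma}
\begin{proof}
Two entries that are equal, or are as in Lemma \ref{lemma:moves}(4), can exchange their labels with nothing else changed: bring them together, exchange the labels, and undo the first moves. In (1) these exchanges generate all permutations of the labels, by transitivity, so Theorem \ref{teor:known}(1) gives the result. Suppose next that all the entries are $3$-cycles. A $3$-bubble can be moved so as to meet any other entry in one point, so in its presence the labels can again be permuted at will. Then Theorem \ref{teor:known}(2) gives the result.

There remains the case of (2) in which transpositions occur. Their number is even, and we group their labels in pairs. By Lemma \ref{lemma:gather}, the transpositions $t_1,t_2$ of a pair can be made adjacent and given a common point. Add a $3$-bubble $(y,y^{-1})$ at that point. If $t_1=t_2$, use the move $(t_1,t_2,y)\sim(t_1,y,t_2^y)$ and make them adjacent again. Now they have exactly one common point, so they form a cap for a $3$-cycle. Replace them by their product and continue with the next pair. We find that, after adding the same bubbles, $U$ and $U'$ are equivalent to refinements of tuples $V$ and $V'$ of $3$-cycles with the same labels and degree. If $\eps(V)=\eps(V')$, we conclude by the previous case and Lemma \ref{lemma:caps}(2).

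If $\eps(V)\neq\eps(V')$, the genus is positive. Put $t=(1,2)$, $a_1=(1,2)(2,3)$ and $a_2=(2,3)(3,4)$, so that $a_1a_2=(1,2)(3,4)$. Consider the closed tuples of $3$-cycles
$$J_+=(a_1,a_2,a_2^{-1},a_1^{-1}),\qquad J_-=(a_1^t,a_2^t,a_2^{-1},a_1^{-1}).$$
Lifts of disjoint transpositions anticommute in the double cover of the symmetric group, so $\eps(J_\pm)=\pm1$. On the other hand, $P=((1,2),(2,3),a_2)$ satisfies $P\sim P^t$ by Lemma \ref{lemma:moves}(2). Thus $J_+$ and $J_-$ become equivalent when the first entry is refined into two transpositions.

After adding more bubbles, Theorem \ref{teor:known}(2) provides a transitive closed tuple $W$ of $3$-cycles, meeting $\{1,2,3,4\}$ in one point, such that $(J_\pm,W)$ have the degree and length of $V$. Label both in the same way, giving the first entry the label of one of the merged pairs. By the case of $3$-cycles, they are equivalent to $V$ and $V'$ in some order. Their refinements are equivalent, and Lemma \ref{lemma:caps}(2) concludes the proof.
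\end{proof}

\begin{lemma}\label{lemma:pure}
Let $c\geq2$. Two transitive closed pure tuples $T,T'$ with the same labels and the same datum become equivalent after adding enough $c$-bubbles.
\end{lemma}
\begin{proof}
Factor each entry as $u=t_1\cdots t_l$, where the $t_i$ are cycles with one point in common and otherwise disjoint. If $c$ is even, take transpositions. If $c$ is odd, take $3$-cycles, except that $t_1$ is a transposition when $u$ has even length. This gives refinements $U,U'$ of $T,T'$, which have the same datum by \eqref{eq:spin}. For odd $c$, a $c$-bubble factors into $(c-1)/2$ bubbles of $3$-cycles. By Lemma \ref{lemma:23} we may therefore assume, after adding $c$-bubbles to $T$ and $T'$, that $U\simeq U'$.

Now refine $U$ by Lemma \ref{lemma:caps}(3). For each $u$, the cap for $t_1$ consists of $c$-cycles and of one cycle with the label and length of $u$. The caps for $t_2,\dots,t_l$ consist of $c$-cycles. The number of $c$-cycles added for $u$ is even: for even $c$ this is forced by the signs, and for odd $c$ we choose it so. Together these caps form a cap for $u$. Another cap for $u$ with the same labels is formed by $u$ itself and $c$-bubbles attached to it. By Lemma \ref{lemma:caps}(1), our refinement of $U$ is equivalent to $T$ with $c$-bubbles added. Do the same for $U'$, with the same labels, and apply Lemma \ref{lemma:caps}(2).
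\end{proof}

For an arbitrary tuple $T$, let $T^\flat$ be the pure tuple obtained by replacing each entry by the list of its cycles. This changes neither the product, the graph, the genus nor the lifting invariant. The following construction shows that, in the presence of bubbles, Hurwitz moves on $T^\flat$ can be imitated on $T$.

Let $W$ be a transitive closed pure tuple whose labels are partitioned into groups, and put $\Delta=\supp W$. Assume $|\Delta|\geq|\supp x|$. Attach many bubbles of $x$ one after another, and call $D$ the tuple that they form. For each entry $u$ of $W$ and each $p\in\supp u$, attach to $\Delta\cup\supp D$ one more bubble $(y_{u,p},y_{u,p}^{-1})$ of $x$. If $D$ is large enough, we can arrange that $\supp y_{u,p}\cap\Delta=\{p\}$ and that all these supports are pairwise disjoint outside $\Delta$. Put
$$Y_u=(y_{u,p})_p,\qquad\bar Y_u=(y_{u,p}^{-1})_p,\qquad\hat u=u^{\pi(Y_u)},\qquad\tau_u=(Y_u,\bar Y_u^{\,\hat u^{-1}}).$$
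The cycles $\hat u$ are disjoint from $\Delta$ and from each other, and
\begin{equation}\label{eq:tube}
(u,Y_u,\bar Y_u)\sim(Y_u,\hat u,\bar Y_u)\sim(\tau_u,\hat u),\qquad\pi(\tau_u)=u\hat u^{-1}.
\end{equation}
Let $\Theta(W)$ be the closed tuple formed by the blocks $\tau_u$ in the order of $W$, then by one entry $\prod\hat u$ for each group, and then by $D$.

\begin{lemma}\label{lemma:tubes}
\begin{enumerate}
\item If $W=T^\flat$, grouped according to the entries of $T$, then $\Theta(W)$ is equivalent to $T$ followed by $D$ and by the bubbles $(y_{u,p},y_{u,p}^{-1})$.
\item If $W\sim W'$, then $\Theta(W)\sim\Theta(W')$ for a suitable choice of the bubbles for $W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $u_1,\dots,u_l$ are the cycles of an entry $g$, the tuples $(u_i,Y_{u_i},\bar Y_{u_i})$ have disjoint supports. The moves in \eqref{eq:tube} therefore turn $g$, followed by the closed blocks $(Y_{u_i},\bar Y_{u_i})$, into $(\tau_{u_1},\dots,\tau_{u_l},\hat u_1\cdots\hat u_l)$. The last entry is disjoint from the blocks that come from the other entries of $T$, so it can be moved past them.

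(2) Let $u,u'$ be consecutive in $W$. Since $\hat u'$ is disjoint from $\tau_u$, we have $(\tau_u,\tau_{u'})\sim(\tau_{u'},\tau_u^{u'})$. The block $\tau_u^{u'}$ is the one associated with $u^{u'}$ and $Y_u^{u'}$, and its cycle $\hat u$ is unchanged. The inverse move is treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
\textbf{Part 1.} Match the entries of $T$ and $T'$ by type, and then their cycles by length. Let $c$ be the length of a cycle of $x$. Up to reordering disjoint cycles, $(\beta_x^kT)^\flat$ is $T^\flat$ with bubbles of cycles added, and at least $k$ of these are $c$-bubbles. By Lemma \ref{lemma:pure}, after replacing $T,T'$ by $\beta_x^kT,\beta_x^kT'$ and renaming points, we may assume that $T^\flat\sim T'^\flat$. Lemma \ref{lemma:tubes} then gives
$$\beta_x^{k'}T\simeq\Theta(T^\flat)\sim\Theta(T'^\flat)\simeq\beta_x^{k'}T'$$
for some $k'$, and hence for all larger ones.

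\textbf{Part 2.} Let $\gamma$ be the genus of the triple and let $c$ be as above. By Theorem \ref{teor:known}(2) there is a transitive closed tuple $U$ of $3$-cycles of genus $\gamma$ and large degree. Refine it so that every cap contains a large even number of $c$-cycles, $2k$ in all, and the first cap contains in addition one cycle for each cycle of each entry prescribed by $\bm$. The signs allow this, by \eqref{eq:RH}. Then add $k$ bubbles of each of the other cycles of $x$. We obtain a transitive closed pure tuple $W$ of genus $\gamma$, whose labels can be grouped to give the types $\bm+2k[x]$. We can arrange that $\eps(W)=\eps$. This is automatic if $\eps=0$ or $\gamma=0$, and otherwise it follows from \eqref{eq:spin}, as both values of $\eps(U)$ are available.

Choose $D$ so that it includes many bubbles whose supports pairwise meet in one and the same point. By Lemma \ref{lemma:full}(1), $\gen D$ contains the alternating group on a set larger than the support of any type in $\bm$. The tuple $\Theta(W)$ has types $\bm+2k'[x]$ for some $k'$. If we split its entries $\prod\hat u$ into cycles, it becomes equivalent to $W$ with bubbles of $x$ attached, by Lemma \ref{lemma:tubes}(1). So it is transitive, of genus $\gamma$ and with lifting invariant $\eps$. It is full by Lemma \ref{lemma:full}(2). Applying $\beta_x$ gives all larger values of $k'$.
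\end{proof}

\section{The space $\HH(G,\bC)^{in}$}\label{sec:in}
By Lemma \ref{lemma:moves}(2), conjugation by $G$ preserves every $\sim$-class in $\Ni(G,\bC)$. For $G=S_n$ there is thus nothing to prove. For $G=A_n$ we must find in each $\simeq$-class a tuple $T$ with $T\sim T^w$ for an odd $w\in S_n$. This can fail when the supports are comparable with $n$; see the example with four cycles of length $(n+1)/2$ in \cite[Section 1.2]{Fr}.

\begin{proof}[Proof of Theorem \ref{teor:in}]
We use Theorem \ref{teor:abs} with $s'=\max(s,5)$. Fix a multiple $m$ of $4$ with $m\geq2n_0(s')$. If $n$ is large, then so is $r$, and some type $C$ occurs more than $2m$ times in $\bC$. There is a full closed tuple $(X,u^{-1})$ of genus zero, where $X$ has $m$ entries of type $C$ and $u$ is a $3$-cycle. By \eqref{eq:RH}, the number of points of $\supp X\smallsetminus\supp u$ is
$$f=\tfrac12mv(C)-1,$$
which is odd. For large $n$ there is also a full closed tuple $(y,U)$ of degree $n-2f$ and genus $\gamma$, where $y$ is a $5$-cycle and $U$ has the types of $\bC$ with $2m$ copies of $C$ removed.

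Write $y=u_1u_2$, with $3$-cycles $u_1,u_2$ having one common point. Let $X_i$ be a copy of $X$ with product $u_i$, whose other points form a new set $E_i$. The tuple
$$T=(X_1,X_2,U)$$
is closed and transitive, of degree $n$ and types $\bC$. It is full by Lemma \ref{lemma:full}(2), since $\gen U=\gen{y,U}$. If all the types have odd order, $\eps(T)$ differs from $\eps(y,U)$ by a fixed sign, and for $\gamma\geq1$ both values of $\eps(y,U)$ occur. So every $\simeq$-class in $\Ni(A_n,\bC)$ has a representative of this form.

Lift to $(X_1,X_2)$ the five Hurwitz moves of Lemma \ref{lemma:moves}(4). They conjugate the blocks by permutations of $\supp y$. The first block becomes a copy of $X$ with product $u_1$ and other points $E_2$, and the second a copy with product $u_2$ and other points $E_1$. Two bijections $\supp u\to\supp u_i$ carrying $u$ to $u_i$ differ by a power of $u_i$. So by Lemma \ref{lemma:moves}(2) we get $T\sim T^w$, where $w$ exchanges the corresponding points of $E_1$ and $E_2$. This is a product of $f$ transpositions, hence odd.
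\end{proof}

\section{Open problems}\label{sec:open}
The use of Hilbert's basis theorem gives no value for $n_0(s)$, so a finite but unknown set of degrees is left out for each list of types.

\begin{que}
Find an explicit bound for $n_0(s)$. Can it be taken polynomial in $s$?
\end{que}

Proposition \ref{prop:stab} holds for entries of any support, but Proposition \ref{prop:red} does not. For example, a tuple of genus zero with an $n$-cycle among its entries contains no proper nonempty closed tuple.

\begin{que}
Describe the components when a bounded number of fibres have arbitrary ramification and the other local monodromies have bounded support.
\end{que}

Proposition \ref{prop:red}(1) and Lemma \ref{lemma:free} use only transitivity, so they also apply to decomposable coverings.

\begin{que}
Classify the components with imprimitive monodromy and bounded supports, in large degree, in terms of Hurwitz spaces of bounded degree.
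\end{que}

\end{document}
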